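\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\inv}{\mathrm{Inv}}
\newcommand{\bst}[1]{T\langle#1\rangle}
\newcommand{\red}[1]{Y\langle#1\rangle}
\newcommand{\Xn}{X_{n,q}}
\newcommand{\XZ}{\mathcal{X}_q}
\newcommand{\YZ}{\mathcal{Y}_q}

\title{A short proof of the local limit of Mallows trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
    This article gives a short proof of Corsini's theorem that binary search trees of Mallows permutations converge, locally and almost surely, to the redwood tree of the two-sided Mallows permutation.
    We read both trees from their inversion tables, which reduces the theorem to a lower bound on the number of occurrences of a fixed word in a sequence of independent letters.
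    The error probability is exponentially small, so the convergence holds under every coupling of the finite permutations.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A \textit{Mallows tree} is the binary search tree of a Mallows permutation~\cite{Mal57}.
For a fixed parameter $q<1$, it consists of a long rightward path with small subtrees hanging on its left.
This structure was described by Evans, Gr\"ubel and Wakolbinger~\cite[Section~7]{EGW12}, and was used by Addario-Berry and Corsini~\cite{ABC21} to find the height of the tree.
Corsini~\cite{Cor23} then obtained its local limit in the sense of Benjamini and Schramm~\cite{BS01}: it is the \textit{redwood tree} of the Mallows permutation of $\bZ$ constructed by Gnedin and Olshanski~\cite{GO12}.

In this work we reprove that theorem by counting words in the inversion table of the permutation.
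Two external results are used: the theorem of~\cite{GO12} which defines the Mallows permutation of $\bZ$, and the bounded differences inequality.
Nothing is assumed about Mallows trees.

\subsection{Main results}\label{sec:main}

Write $\bN=\{1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$.
For a finite sequence $x$ of distinct integers, let $\inv(x)$ count the pairs $i<j$ with $x_i>x_j$.
The Mallows distribution $\pi_{n,q}$ gives each permutation $\sigma$ of $[n]$ a probability proportional to $q^{\inv(\sigma)}$, where $0^0=1$.
The binary search tree $\bst{x}$ is empty if $x$ is.
Otherwise it has a root, whose left and right subtrees are the binary search trees of the subsequences $(x_i:x_i<x_1)$ and $(x_i:x_i>x_1)$.

Let $\XZ$ be the two-sided Mallows permutation and $Y_q=\red{\XZ}$ its redwood tree; both are defined in Section~\ref{sec:notations}.
This tree is a path $(s_k)_{k\in\bZ}$ in which each vertex has a finite left subtree.
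Given $\XZ$, choose $o$ uniformly among $s_0$ and the vertices of its left subtree, and set $\YZ=(o,Y_q)$.

\begin{thm}[Local limit of Mallows trees]\label{thm:conv}
    Let $q\in[0,1)$ and let $(\Xn)_{n\in\bN}$ have marginal laws $(\pi_{n,q})_{n\in\bN}$ and any joint law.
    Then $\bst{\Xn}$ converges locally almost surely to $\YZ$, in the sense of Section~\ref{sec:local}.
\end{thm}

This is~\cite[Theorem~1.1]{Cor23}, and we prove it in Section~\ref{sec:limit}.
The proof in~\cite{Cor23} is carried out for one joint law, in which the trees grow by one vertex at a time.
Ours covers all joint laws at once, through the exponential bound~\eqref{eq:exp}.

The explicit law of the limit, given in~\cite[Theorem~1.2]{Cor23}, is a main step of the original proof.
We do not need it, but it follows in a few lines from the same lemmas, as shown in Section~\ref{sec:law}.
Throughout, a \textit{geometric} variable takes the value $m\geq0$ with probability $(1-q)q^m$.

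\begin{thm}[Distribution of the redwood Mallows tree]\label{thm:law}
    Let $q\in[0,1)$.
    The left subtrees of the vertices $(s_k)_{k\in\bZ}$ of $Y_q$ are independent.
    Their sizes are geometric for $k\neq0$, while for $k=0$ the size is $m$ with probability $(m+1)(1-q)^2q^m$.
    Given that it has size $m$, each of them is distributed as $\bst{X_{m,q}}$.
\end{thm}

Our ingredients all have precedents.
Inversion tables are classical~\cite[Section~5.1.1]{Knu98}.
The independence of their entries under the Mallows distribution is also known, on $\bZ$ as well as on $[n]$~\cite[Section~4]{GO12}, and we include its short proof.
The closest idea is due to Holroyd, Hutchcroft and Levy~\cite{HHL20}.
To construct finitely dependent colourings, they use the zeros of such a code as renewal times for a graph dual to the binary search tree.
Inversion counts are also the tool with which Adamczak and Kotowski~\cite{AK24} find the local limit of the continuous-time Mallows process.
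Finally, the size bias in Proposition~\ref{prop:windows} is the inspection paradox of renewal theory, and our use of lower bounds alone is the argument behind Scheff\'e's lemma~\cite{Sch47}.
The contribution of this article is to combine these into a direct proof of Theorem~\ref{thm:conv}.

\section{Notations and background work}\label{sec:notations}

This section defines the objects appearing in Theorem~\ref{thm:conv}.
We fix $q\in[0,1)$ from now on.

\subsection{Mallows permutations}\label{sec:mallows}

A bijection $\sigma$ of $\bZ$ is \textit{admissible} if the sets $\bN\setminus\sigma^{-1}(\bN)$ and $\sigma^{-1}(\bN)\setminus\bN$ are finite, and \textit{balanced} if they also have the same size.
By a \textit{permutation} we always mean a bijection of $[n]$ or an admissible bijection of $\bZ$, viewed as the sequence of its values.
The value $u$ \textit{precedes} the value $v$ if $\sigma^{-1}(u)<\sigma^{-1}(v)$.

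A law on permutations is \textit{$q$-exchangeable} if exchanging two consecutive values so as to create an inversion multiplies probabilities by $q$.
For $0<q<1$, there is a unique such law on the balanced permutations of $\bZ$, and exchanging consecutive positions instead of values defines the same law~\cite[Theorem~3.3]{GO12}.
The two-sided Mallows permutation $\XZ$ has this law by definition, and $\mathcal{X}_0$ is the identity.
Explicitly, for every $v\in\bZ$ and every measurable set $A$ of permutations in which $v$ precedes $v+1$,
\begin{align}\label{eq:exch}
    \prob\big((v~~v+1)\circ\XZ\in A\big)=q\,\prob\big(\XZ\in A\big)\,.
\end{align}

\subsection{Redwood trees}\label{sec:redwood}

Let $\sigma$ be a permutation.
A \textit{record} of $\sigma$ is a value preceded by no larger value.
For an integer $a$, let $\sigma_{>a}$ be the subsequence of values larger than $a$.
Their positions are bounded below, by admissibility, so $\sigma_{>a}$ has a first term unless it is empty.
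This term $v$ is a record and precedes every value strictly between $a$ and $v$.
Hence it is the smallest record larger than $a$.

Suppose first that $\sigma$ is a permutation of $\bZ$.
We just saw that it has a record above any $a$.
It also has one which is at most $a$, namely the largest value preceding all of $\sigma_{>a}$.
We can thus list its records as
\begin{align*}
    \cdots<R_{-1}<R_0\leq0<R_1<R_2<\cdots\,.
\end{align*}
Let $\sigma[k]$ be the subsequence of values strictly between $R_k$ and $R_{k+1}$.
We call \textit{block $k$} the tree made of a vertex $s_k$ with left subtree $\bst{\sigma[k]}$.
The \textit{redwood tree} $\red{\sigma}$ is obtained by making $s_{k+1}$ the right child of $s_k$ for every $k\in\bZ$.
This is the definition of~\cite[Section~2.2]{Cor23}, where $s_k$ is written $\mathbf{1}^k$.
In these terms, the root $o$ of $\YZ$ is a uniform vertex of block $0$.

Suppose now that $\sigma$ is a permutation of $[n]$, with records $R_1<\cdots<R_j=n$, and set $R_0=0$.
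For $0\leq k<j$, the sequence $\sigma_{>R_k}$ starts with $R_{k+1}$, so its binary search tree has left subtree $\bst{\sigma[k]}$ and right subtree $\bst{\sigma_{>R_{k+1}}}$.
Therefore $\bst{\sigma}$ consists of blocks $0,\ldots,j-1$, defined and joined in the same way as above.

\subsection{Local convergence of graphs}\label{sec:local}

Let $B_r(v,G)$ be the ball of radius $r$ around $v$ in the graph $G$, rooted at $v$, and let $\equiv$ denote isomorphism of rooted graphs.
For a given $r\geq1$, define two probability distributions on the isomorphism classes $H$ of finite rooted graphs by
\begin{align*}
    f_n(H):=\frac{1}{n}\Big|\Big\{v\in\bst{\Xn}:B_r\big(v,\bst{\Xn}\big)\equiv H\Big\}\Big|
    \qquad\textrm{and}\qquad
    f(H):=\prob\big(B_r(o,Y_q)\equiv H\big)\,.
\end{align*}
The \textit{almost-sure local convergence} of $\bst{\Xn}$ to $\YZ$ means that $f_n(H)\to f(H)$ almost surely, for every $r$ and $H$.

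\section{The almost-sure local convergence}\label{sec:proof}

We first show that the inversion table encodes the blocks and has independent entries.
We then express $f$ and bound $f_n$ in terms of the same family of words.

\subsection{Inversion tables}\label{sec:tables}

The \textit{inversion table} of a permutation $\sigma$ is the sequence $(c_v)$, indexed by the values of $\sigma$, where
\begin{align*}
    c_v:=\big|\{u>v:\textrm{$u$ precedes $v$}\}\big|\,.
\end{align*}
Each $c_v$ is finite, being the number of terms before $v$ in $\sigma_{>v-1}$.
Moreover, $c_v=0$ exactly when $v$ is a record.

A \textit{word} is a finite sequence $x=(x_1,\ldots,x_m)$ of non-negative integers.
It defines a permutation $\delta(x)$ of $[m]$ as follows.
Start with a row of empty slots indexed by $\bN$.
For $i=1,\ldots,m$ in turn, put $i$ in the $(x_i+1)$-th empty slot.
Then read the occupied slots from left to right.

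\begin{lemma}\label{lem:decode}
    If $(c_{a+1},\ldots,c_{a+m})=x$, then the values $a+1,\ldots,a+m$ appear in $\sigma$ in the same order as $1,\ldots,m$ do in $\delta(x)$.
\end{lemma}

\begin{proof}
    Write $\sigma_{>a}$ in the row of slots.
    Once the slots of $a+1,\ldots,a+i-1$ are set aside, only values at least $a+i$ remain, and exactly $x_i$ of them come before $a+i$.
    By induction on $i$, the value $a+i$ lies in the slot where the procedure puts $i$.
\end{proof}

In particular, if $x$ is the word between the zeros of the table at $R_k$ and $R_{k+1}$, then the left subtree of $s_k$ is $\bst{\delta(x)}$.
For example, $\sigma=(3,1,6,2,5,4)$ has table $(1,2,0,2,1,0)$.
The word between its two zeros is $(2,1)$, and $\delta(2,1)=(2,1)$ gives the order of $\sigma[1]=(5,4)$.

\begin{lemma}\label{lem:table}
    The inversion table of $\Xn$ has independent entries, with
    \begin{align}\label{eq:truncated}
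        \prob(c_v=k)=\frac{(1-q)q^k}{1-q^{n-v+1}}\geq(1-q)q^k\qquad\textrm{for $0\leq k\leq n-v$}\,.
    \end{align}
    The inversion table of $\XZ$ has independent geometric entries.
\end{lemma}

\begin{proof}
    By Lemma~\ref{lem:decode}, a permutation of $[n]$ is determined by its table, which lies in the set $\prod_{v=1}^n\{0,\ldots,n-v\}$.
    This set has $n!$ elements, so the correspondence is a bijection.
    Since $q^{\inv(\sigma)}=\prod_vq^{c_v}$, the first claim follows.

    Now let $x$ be an ordering of a finite interval $J\subseteq\bZ$, and let $P(x)$ be the probability that the values of $J$ appear in $\XZ$ in the order $x$.
    If $x$ is not increasing, then some $v+1$ comes before $v$ in $x$.
    Exchanging them gives an ordering $x'$ with one inversion fewer, and $P(x)=qP(x')$ by~\eqref{eq:exch}.
    By induction, $P(x)$ is proportional to $q^{\inv(x)}$, that is,
    \begin{align}\label{eq:restrict}
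        \textrm{the order in which the values of $J$ appear in $\XZ$ has law $\pi_{|J|,q}$}\,.
    \end{align}
    Take $J=\{-m,\ldots,m\}$.
    By the first claim, the variables $|\{u:v<u\leq m,\ \textrm{$u$ precedes $v$}\}|$, for $v\in J$, are independent geometric variables conditioned to be at most $m-v$.
    They converge to $c_v$ as $m\to\infty$, which proves the second claim.
\end{proof}

For a non-empty word $x=(x_1,\ldots,x_m)$, set
\begin{align*}
    p(x):=\prod_{i=1}^m(1-q)q^{x_i}\,.
\end{align*}
This is the probability of reading $x$ at a given place in the table of $\XZ$.
Let $N_n(x)$ be the number of occurrences of $x$ in the table of $\Xn$, meaning the number of $0\leq a\leq n-m$ with $(c_{a+1},\ldots,c_{a+m})=x$.

\begin{lemma}\label{lem:count}
    For any word $x$ of length $m\geq1$, any $\epsilon\in(0,1)$, and all $n$ large enough,
    \begin{align*}
        \prob\Big(N_n(x)<(1-\epsilon)np(x)\Big)\leq\exp\left(-\frac{\epsilon^2p(x)^2}{2m^2}\,n\right)\,.
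    \end{align*}
\end{lemma}

\begin{proof}
    Let $M$ be the largest letter of $x$.
    By~\eqref{eq:truncated}, each $0\leq a\leq n-m-M$ gives an occurrence with probability at least $p(x)$.
    Thus $\expec[N_n(x)]\geq(1-\epsilon/2)np(x)$ for $n$ large enough.

    The bounded differences inequality~\cite{McD89} states that $\prob(Z\leq\expec[Z]-t)\leq\exp(-2t^2/(nm^2))$ for $t\geq0$, whenever $Z$ is a function of $n$ independent variables which changes by at most $m$ when one of them is changed.
    It applies to $Z=N_n(x)$, since an index belongs to at most $m$ intervals of length $m$.
    Taking $t=\epsilon np(x)/2$ gives the result.
\end{proof}

\subsection{Local limit of Mallows trees}\label{sec:limit}

Fix $r\geq1$.
A \textit{window} is a word of the form
\begin{align*}
    w=0\,w_{-r}\,0\,w_{-r+1}\,0\,\cdots\,0\,w_r\,0\,,
\end{align*}
where $w_{-r},\ldots,w_r$ are possibly empty words with no zero.
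Let $G_w$ be the tree formed by a path $s_{-r},\ldots,s_r$ in which each $s_i$ is given the left subtree $\bst{\delta(w_i)}$.
Its central block, made of $s_0$ and its left subtree, has $\ell(w):=|w_0|+1$ vertices, where $|w_0|$ is the length of $w_0$.
Let $h(w,H)$ be the number of these vertices $v$ with $B_r(v,G_w)\equiv H$, so that $\sum_Hh(w,H)=\ell(w)$.

\begin{prop}\label{prop:windows}
    With sums running over all windows, we have $\sum_w\ell(w)p(w)=1$ and, for every $H$,
    \begin{align*}
        f(H)=\sum_wh(w,H)\,p(w)
        \qquad\textrm{and}\qquad
        f_n(H)\geq\sum_wh(w,H)\,\frac{N_n(w)}{n}\,.
    \end{align*}
\end{prop}

\begin{proof}
    Suppose that $w$ occurs in the table of a finite or two-sided permutation.
    Its zeros are then located at consecutive records $R_{k-r},\ldots,R_{k+r+1}$, and we say that this occurrence is \textit{centred} at block $k$.
    By Lemma~\ref{lem:decode}, blocks $k-r,\ldots,k+r$ form a copy of $G_w$.
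    All other vertices are at distance more than $r$ from block $k$.
    Hence exactly $h(w,H)$ vertices of block $k$ have a ball of radius $r$ isomorphic to $H$.
    Each block is the centre of at most one occurrence of at most one window, so summing over the occurrences in the table of $\Xn$ gives the bound on $f_n(H)$.

    In the table of $\XZ$, exactly one window $W$ is centred at block $0$.
    Since $R_0\leq0<R_1$, we have $W=w$ if and only if $w$ occurs with the zero just before $w_0$ at an index $a$ such that $a\leq0<a+\ell(w)$.
    There are $\ell(w)$ such indices.
    The corresponding events are disjoint, as each forces $R_0=a$, and each has probability $p(w)$ by Lemma~\ref{lem:table}.
    Thus $\prob(W=w)=\ell(w)p(w)$, and these numbers sum to $1$.
    Finally, $o$ is uniform in block $0$, so
    \begin{equation*}
        f(H)=\sum_w\prob(W=w)\,\frac{h(w,H)}{\ell(w)}=\sum_wh(w,H)\,p(w)\,.\qedhere
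    \end{equation*}
\end{proof}

Because $f_n$ and $f$ both have total mass $1$, a lower bound on $f_n$ is enough to conclude.

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
    Let $\epsilon\in(0,1)$.
    Choose a finite set $F$ of windows, all with $p(w)>0$, such that $\sum_{w\in F}\ell(w)p(w)\geq1-\epsilon$, and define
    \begin{align*}
        g(H):=(1-\epsilon)\sum_{w\in F}h(w,H)\,p(w)\,.
    \end{align*}
    Then $\sum_Hg(H)\geq(1-\epsilon)^2\geq1-2\epsilon$.
    On the event that $N_n(w)\geq(1-\epsilon)np(w)$ for all $w\in F$, Proposition~\ref{prop:windows} gives $f_n\geq g$ and $f\geq g$, and therefore
    \begin{align*}
        \sum_H\big|f_n(H)-f(H)\big|\leq\sum_H\big(f_n(H)-g(H)\big)+\sum_H\big(f(H)-g(H)\big)\leq4\epsilon\,.
    \end{align*}
    By Lemma~\ref{lem:count} and a union bound over $F$, there is thus $\gamma=\gamma(q,r,\epsilon)>0$ such that, for all $n$ large enough,
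    \begin{align}\label{eq:exp}
        \prob\left(\sum_H\big|f_n(H)-f(H)\big|>4\epsilon\right)\leq e^{-\gamma n}\,.
    \end{align}
    This bound is summable and only involves the law of $\Xn$.
    Since $\epsilon$ is arbitrary, the Borel--Cantelli lemma shows that $f_n(H)\to f(H)$ almost surely for every $H$, whatever the joint law of the permutations.
\end{proof}

\subsection{Distribution of the redwood Mallows tree}\label{sec:law}

We end this section by reading the law of $Y_q$ from the table of $\XZ$.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
    By Lemma~\ref{lem:table}, each integer is a record of $\XZ$ independently with probability $1-q$.
    Scanning rightwards from $1$ and leftwards from $0$, we see that $R_1-1$, $-R_0$, and the sizes $R_{k+1}-R_k-1$ for $k\neq0$ are independent and geometric.
    The size $R_1-R_0-1$ is the sum of the first two variables, so it equals $m$ with probability $(m+1)(1-q)^2q^m$.

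    Given the records, the non-zero entries of the table are independent, and each is distributed as $1$ plus a geometric variable.
    Adding $1$ to all letters of a word $x$ does not change $\delta(x)$, as it only moves every value one slot to the right.
    By Lemma~\ref{lem:decode}, the left subtrees are thus conditionally independent, and one of size $m$ has the law of $\bst{\delta(x)}$, where $x$ consists of $m$ independent geometric letters.
    By Lemmas~\ref{lem:decode} and~\ref{lem:table}, this $\delta(x)$ is distributed as the order of $1,\ldots,m$ in $\XZ$, which has law $\pi_{m,q}$ by~\eqref{eq:restrict}.
\end{proof}

\section{Discussions}

\subsection{Comparison with the original proof}

The proof in~\cite{Cor23} has three parts, which are replaced here as follows.
\begin{itemize}
    \item
    It finds the law of the records of $\XZ$ from a construction interlacing two one-sided permutations, together with a characterization of geometric sequences by a family of shift identities.
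    Here records are zeros of the inversion table, so their law is contained in Lemma~\ref{lem:table}.
    \item
    It compares the finite tree with a one-sided infinite tree, using estimates from~\cite{ABC21} on the number of records and on the number of vertices missing from the left subtrees, and then applies a law of large numbers.
    Here we count words directly in the finite table.
    Only a lower bound is needed, so the two ends of the tree and its large blocks are discarded without being estimated.
    \item
    It identifies the limit through a lemma on asymptotic size biasing.
    Here the $\ell(w)$ ways of placing a window over the origin cancel the probability $1/\ell(w)$ of each choice of $o$.
\end{itemize}

\subsection{Varying parameter}

The same proof applies when the $n$-th permutation has a parameter $q_n\to q\in[0,1)$, with the same limit $\YZ$.
Indeed, $p(x)$ is continuous in $q$, so the bound $\expec[N_n(x)]\geq(1-\epsilon/2)np(x)$ in Lemma~\ref{lem:count} still holds for large $n$, and nothing else changes.
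The method does not reach the regime $q_n\to1$ raised in~\cite[Section~5.2]{Cor23}, where every fixed window has vanishing frequency.

\begin{thebibliography}{EGW12}

\bibitem[ABC21]{ABC21}
L.~Addario-Berry and B.~Corsini.
The height of Mallows trees.
\textit{Ann. Probab.}, 49(5):2220--2271, 2021.

\bibitem[AK24]{AK24}
R.~Adamczak and M.~Kotowski.
The global and local limit of the continuous-time Mallows process.
arXiv:2404.08554, 2024.

\bibitem[BS01]{BS01}
I.~Benjamini and O.~Schramm.
Recurrence of distributional limits of finite planar graphs.
\textit{Electron. J. Probab.}, 6(23):1--13, 2001.

\bibitem[Cor23]{Cor23}
B.~Corsini.
Limits of Mallows trees.
arXiv:2312.13817, 2023.

\bibitem[EGW12]{EGW12}
S.~N. Evans, R.~Gr\"ubel, and A.~Wakolbinger.
Trickle-down processes and their boundaries.
\textit{Electron. J. Probab.}, 17(1):1--58, 2012.

\bibitem[GO12]{GO12}
A.~Gnedin and G.~Olshanski.
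The two-sided infinite extension of the Mallows model for random permutations.
\textit{Adv. in Appl. Math.}, 48(5):615--639, 2012.

\bibitem[HHL20]{HHL20}
A.~E. Holroyd, T.~Hutchcroft, and A.~Levy.
Mallows permutations and finite dependence.
\textit{Ann. Probab.}, 48(1):343--379, 2020.

\bibitem[Knu98]{Knu98}
D.~E. Knuth.
\textit{The Art of Computer Programming, Vol.~3: Sorting and Searching}.
Addison-Wesley, second edition, 1998.

\bibitem[Mal57]{Mal57}
C.~L. Mallows.
Non-null ranking models.~I.
\textit{Biometrika}, 44:114--130, 1957.

\bibitem[McD89]{McD89}
C.~McDiarmid.
On the method of bounded differences.
In \textit{Surveys in Combinatorics, 1989}, London Math. Soc. Lecture Note Ser.~141, pages 148--188. Cambridge Univ. Press, 1989.

\bibitem[Sch47]{Sch47}
H.~Scheff\'e.
A useful convergence theorem for probability distributions.
\textit{Ann. Math. Statist.}, 18(3):434--438, 1947.

\end{thebibliography}

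\end{document}
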